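\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\hB}{\widehat{B}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\hC}{\widehat{C}}
\newcommand{\hf}{\widehat{f}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Curves in products of Riemann surfaces and fibre products of surface groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that if a compact K\"ahler manifold maps holomorphically onto two Riemann surfaces, then the image of its fundamental group in the product of their fundamental groups has finite index or is commensurable with a fibre product over a surface group. Up to commensurability, this answers a question of Delzant and Gromov for two factors and completes the answer for irreducible hypersurfaces in any number of factors. The result also holds for quasi-projective varieties, where it describes all thin monodromy groups of products of two non-isotrivial families of elliptic curves. For any number of factors, we deduce that a map to a product of curves is surjective on topological fundamental groups as soon as it is surjective on their profinite completions.
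\end{abstract}

\maketitle

\section{Introduction}

A subgroup $G\leq \Gamma_1\times\Gamma_2$ is \emph{subdirect} if it projects onto both factors. It is then the \emph{fibre product}
\[
\Gamma_1\times_Q\Gamma_2=\{(\gamma_1,\gamma_2)\mid \nu_1(\gamma_1)=\nu_2(\gamma_2)\}
\]
of two epimorphisms $\nu_j:\Gamma_j\to Q$, and its index is $|Q|$. Every finitely presented group $Q$ arises in this way from a finitely generated subgroup of a product of two surface groups, and by Mihailova's argument \cite{Mih-58} such subgroups can have unsolvable membership problem. Each of them is the image of the fundamental group of a closed surface under a continuous map. Our goal is to determine what remains of this variety for holomorphic maps.

The problem goes back to Delzant and Gromov \cite{DelGro-05}. They asked which subgroups of a direct product of surface groups are K\"ahler, and which are the images of fundamental groups of subvarieties of a given dimension in a product of Riemann surfaces. As in \cite[Question 3]{Llo-24}, we read the second question as one about holomorphic maps from compact K\"ahler manifolds; thus subvarieties are irreducible and are replaced by a resolution. Examples come from the construction of Dimca, Papadima and Suciu \cite{DimPapSuc-09} and its extension by Llosa Isenrich \cite{Llo-19}, in which branched covers of an elliptic curve are added up and one passes to a fibre of the sum. With two factors this yields fibre products over $\ZZ^2$.

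We will show that for two factors the only further possibility is to replace the elliptic curve by an orbifold curve. By a \emph{curve} we mean a smooth connected complex algebraic curve, not necessarily compact. An \emph{orbifold curve} is a quotient $C=\hC/\Lambda$, where $\hC$ is $\CC$ or the unit disc, $\Lambda=\pi_1^{orb}C$ is a discrete group of automorphisms of $\hC$, and the underlying Riemann surface of $C$ is a curve. A holomorphic map $S\to C$ is an equivariant holomorphic map from the universal cover of $S$ to $\hC$. Throughout, $X$ is a connected compact K\"ahler manifold or a smooth connected quasi-projective variety, and a \emph{morphism} from $X$ is a holomorphic, respectively algebraic, map.

\begin{theorem}\label{thmMain}
Let $f_1:X\to S_1$ and $f_2:X\to S_2$ be non-constant morphisms to curves which are surjective on fundamental groups, and let $G$ be the image of $\pi_1X$ in $\pi_1S_1\times\pi_1S_2$. If $G$ has infinite index, then there are an orbifold curve $C$ with infinite fundamental group and holomorphic maps $g_j:S_j\to C$ such that $g_1\circ f_1=g_2\circ f_2$, both $g_{j\ast}$ are surjective, and $G$ has finite index in
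\[
\pi_1S_1\times_{\pi_1^{orb}C}\pi_1S_2 .
\]
\end{theorem}

Surjectivity on fundamental groups can always be arranged by lifting $f_j$ to a finite cover of $S_j$. Theorem \ref{thmMain} leads to the following classification. We call two subgroups \emph{commensurable} if their intersection has finite index in both.

\begin{theorem}\label{thmClass}
Let $S_1,S_2$ be closed orientable surfaces of genus at least two. Let $G\leq\pi_1S_1\times\pi_1S_2$ be a subgroup of infinite index with non-trivial projections to both factors. The following are equivalent:
\begin{enumerate}
\item there are finite covers $S_j'\to S_j$, complex structures on the $S_j'$, and a holomorphic map from a compact K\"ahler manifold to $S_1'\times S_2'$ whose image on fundamental groups is commensurable with $G$;
\item $G$ is commensurable with the fibre product of two epimorphisms $\nu_j:\pi_1S_j'\to\pi_1C$, where the $S_j'\to S_j$ are finite covers, $C$ is a closed orientable surface of positive genus, and each $\nu_j$ is an isomorphism or satisfies $|\deg\nu_j|\geq2$.
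\end{enumerate}
In (1), the K\"ahler manifold can be chosen to be a smooth curve in $S_1'\times S_2'$.
\end{theorem}

The subgroups excluded here cause no difficulty, since they are covered by finite covers of the product and by constant maps. Together with a result from \cite{Llo-24}, Theorem \ref{thmMain} also gives the classification for all irreducible hypersurfaces in a product of any number of Riemann surfaces (Corollary \ref{corHyp}). In arbitrary codimension we obtain a Lefschetz theorem without a positivity hypothesis.

\begin{theorem}\label{thmLef}
Let $f_j:X\to S_j$, $1\leq j\leq r$, be non-constant morphisms to curves and let $G$ be the image of $\pi_1X$ in $D=\pi_1S_1\times\cdots\times\pi_1S_r$. The following are equivalent:
\begin{enumerate}
\item $G$ has finite index in $D$;
\item the closure of $G$ in the profinite completion of $D$ is open;
\item $H_1(G\cap D_0,\QQ)\to H_1(D_0,\QQ)$ is surjective for every finite index subgroup $D_0\leq D$.
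\end{enumerate}
In particular, if $G$ surjects onto every finite quotient of $D$, then $G=D$.
\end{theorem}

The last statement fails for general finitely generated subgroups of a product of two free groups, by examples of Platonov and Tavgen' \cite{PlaTav-90}.

Allowing non-compact curves gives an application to the question of Griffiths and Schmid \cite{GriSch-75} on the arithmeticity of monodromy groups. Nori \cite{Nor-86} used fibre products to construct non-arithmetic examples. For two families of elliptic curves there is no other mechanism.

\begin{corollary}\label{corMon}
Let $G\leq \mathrm{SL}_2(\ZZ)^r$ be the monodromy group of $r$ non-isotrivial families of elliptic curves over a smooth connected quasi-projective variety. Then $G$ has finite index if and only if its closure in the profinite completion of $\mathrm{SL}_2(\ZZ)^r$ is open. If $r=2$ and $G$ has infinite index, then $G$ is commensurable with a fibre product of two finite index subgroups of $\mathrm{SL}_2(\ZZ)$, induced by morphisms from the corresponding modular curves to a common curve.
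\end{corollary}

The known constraints on images in products of closed surface groups \cite{Llo-20,Llo-24} rely on the structure theory of Bridson, Howie, Miller and Short \cite{BriHowMilSho-13}. They assume finite presentability or surjectivity onto pairs of factors, or they concern smooth hypersurfaces. For two factors one alternative in the classification of smooth hypersurfaces in \cite{Llo-24} is that the hypersurface is a Riemann surface, so the image of a curve is not determined there. Nori's weak Lefschetz theorem \cite{Nor-83} gives finite index for nodal curves whose self-intersection exceeds twice the number of nodes. In the terminology of \cite{Moc-98,Kri-18}, Theorem \ref{thmMain} says that a correspondence with infinite $Q$ has a \emph{core}. When $Q$ is linear, one can look for a core using the harmonic maps attached to its representations, as in the factorisation theorems of \cite{CorSim-08}. The difficulty is that nothing is known about $Q$ in advance: it might have property (T) and no finite quotients.

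We get around this with harmonic functions of bounded gradient, which exist for every infinite group. The maximum principle forces such a function to be constant on the fibres of both maps. This bounds the ramification of all iterates of the correspondence, and a version of Dietzmann's lemma then shows that its orbits are finite.

Section \ref{secCover} introduces the covering on which we work. In Section \ref{secHarm} we construct an invariant holomorphic function on it, and in Section \ref{secFinite} we prove that the orbits are finite. Theorem \ref{thmMain} is deduced in Section \ref{secOrb} and Theorem \ref{thmClass} in Section \ref{secClass}. Section \ref{secMany} deals with more than two factors.

\section{The largest common covering}\label{secCover}

In Sections \ref{secCover}--\ref{secFinite}, $f_j:B\to S_j$, $j=1,2$, are non-constant morphisms of curves which are surjective on fundamental groups. Put
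\[
K_j=\ker f_{j\ast},\qquad Q=\pi_1B/K_1K_2 .
\]
Both groups $\pi_1S_j$ map onto $Q$, and the image of $\pi_1B$ in their product is $\pi_1S_1\times_Q\pi_1S_2$. We assume that $Q$ is infinite.

Let $\overline B$ and $\overline S_j$ be the projective completions and let $e_j(p)$ be the local degree of $f_j$ at $p\in\overline B$. For a point $p$ of one of the three completions, a small positive loop around $p$ defines an element $c_p\in Q$ up to conjugacy. For $p\in \overline B$,
\begin{equation}\label{eqnPeriph}
c_p\ \text{ is conjugate to }\ c_{f_j(p)}^{\,e_j(p)} .
\end{equation}
Let $\Sigma\subset\overline B$ and $\Sigma_j\subset\overline S_j$ be the finite sets of points at which $c_p$ has infinite order. Then $\Sigma=f_j^{-1}(\Sigma_j)$. If $B$ is compact, these sets are empty, and everything below concerning cusps can be skipped.

Take the connected $Q$-covers of $B$ and $S_j$ and fill in the punctures over the points where $c_p$ has finite order. We obtain non-compact Riemann surfaces $\hB$ and $\hS_j$ with faithful proper actions of $Q$, whose quotients are $\overline B\setminus\Sigma$ and $\overline S_j\setminus\Sigma_j$. The maps $f_j$ induce $Q$-equivariant holomorphic maps $\hf_j:\hB\to\hS_j$.

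\begin{lemma}\label{lemCover}
The maps $\hf_j$ are proper and surjective on fundamental groups. The group $\pi_1\hB$ is generated by $\ker\hf_{1\ast}$ and $\ker\hf_{2\ast}$.
\end{lemma}

\begin{proof}
An equivariant map between proper $Q$-spaces is proper if the map between the quotients is. Before filling in, the covers have fundamental groups $K_1K_2$ and $K_1K_2/K_j$, so the other assertions hold for them. They persist, since filling in punctures is surjective on fundamental groups.
\end{proof}

Write $x\sim_jy$ if $\hf_j(x)=\hf_j(y)$, and let $\sim$ be the equivalence relation on $\hB$ generated by $\sim_1$ and $\sim_2$. We regard the class $[x]$ as a connected locally finite graph, with an edge of colour $j$ between distinct points related by $\sim_j$. Let $R_l\subset\hB\times\hB$ be the set of equivalent pairs at distance at most $l$. It is a union of images of iterated fibre products. Hence it is a $Q$-invariant analytic set of pure dimension one which is proper over both factors.

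For a function $u$ on $\hB$, let $P_ju(x)$ be the average of $u$ over the fibre of $\hf_j$ through $x$, counted with multiplicities. The operator $P_j$ is a projection. It commutes with $Q$ and with locally uniform limits, and by the removable singularity theorem it preserves harmonic and holomorphic functions.

For $p\in\Sigma$ choose a local coordinate $e^{2\pi\ii\tau}$ at $p$ and put $t=\mathrm{Im}\,\tau$. We arrange that the closed punctured discs $\{t\geq0\}$ are disjoint and contained in $B$. Their preimage in $\hB$ is a disjoint union of half-planes $\{t\geq0\}$, the \emph{cusps}. On a cusp over $p$ a conjugate of $c_p$ acts by $\tau\mapsto\tau+1$. The complement $\hB_0$ of the interiors of the cusps is connected and $Q$-cocompact. We fix a $Q$-invariant conformal metric on $\hB$ which equals $|d\tau|^2$ on the cusps.

We record two facts about fibres. First, by properness, the fibres of $\hf_j$ which meet a given cocompact set have bounded diameter. Second, there are $t_0,\epsilon>0$ such that, on the part $t\geq t_0$ of a cusp over $p$, the points of the fibre of $\hf_j$ through $\tau$ are given by holomorphic functions
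\begin{equation}\label{eqnBranch}
\tau'=\frac{e_j(p)}{e_j(p')}\,\tau+b+O(e^{-\epsilon t})
\end{equation}
with values in cusps over points $p'$ satisfying $f_j(p')=f_j(p)$. Here $\mathrm{Im}\,b$ is bounded independently of the cusp, and the derivative of the error term is also $O(e^{-\epsilon t})$. This follows by writing $f_j$ in local coordinates at $p$ and $p'$.

\section{An invariant holomorphic function}\label{secHarm}

The purpose of this section is to prove the following.

\begin{proposition}\label{propF}
There is a non-constant holomorphic function $F:\hB\to\CC$ which has bounded gradient and is constant on the classes of $\sim$.
\end{proposition}

We start with a known fact. The argument in the amenable case is the one used for Cayley graphs by Shalom and Tao \cite{ShaTao-10}; it goes back to Mok \cite{Mok-95} and Korevaar and Schoen \cite{KorSch-97}. All harmonic functions are real valued.

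\begin{lemma}\label{lemExist}
Let an infinite group $Q$ act faithfully, properly and cocompactly by automorphisms on a connected Riemann surface $Y$. Then $Y$ carries a non-constant harmonic function whose gradient is bounded with respect to an invariant metric.
\end{lemma}

\begin{proof}
Assume first that $Q$ is non-amenable. By a theorem of Lyons and Sullivan \cite[Theorem 3]{LyoSul-84}, a non-amenable cover of any Riemannian manifold carries a non-constant bounded harmonic function. We apply this to the part of $Y$ on which the action is free. The function extends over the remaining discrete set, and its gradient is bounded by cocompactness and the interior gradient estimate.

Now let $Q$ be amenable. F\o lner sets show that $0$ lies in the spectrum of the Laplacian $\Delta\geq0$ on $L^2(Y)$. It is not an eigenvalue, because $Y$ has infinite area. So there are functions $u_n$ in the spectral subspace of $(0,1/n]$ with $\|du_n\|_2=1$. They satisfy $\|\Delta^ku_n\|_2^2\leq1/n$ for all $k\geq1$.

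Let $K$ be a compact set with $QK=Y$ and let $A$ be its area. Since $\int_K\sum_q|d(u_n\circ q)|^2\geq1$, there is a unit tangent vector $v_n$ at a point of $K$ with $\sum_q|d(u_n\circ q)(v_n)|^2\geq 1/(2A)$. Hence there is a finite sum
\[
h_n=\sum_q a_n(q)\,u_n\circ q,\qquad \sum_qa_n(q)^2=1,
\]
with $dh_n(v_n)\geq(3A)^{-1/2}$. By the Cauchy--Schwarz inequality, for every compact set $L$ there is a constant $C_L$ such that
\[
\int_{qL}|dh_n|^2\leq C_L,\qquad \int_{qL}|\Delta^kh_n|^2\leq C_L/n
\]
for all $q\in Q$ and $k\geq1$. After subtracting constants, elliptic estimates provide a subsequence which converges in $C^1_{loc}$. The limit is harmonic and non-constant, and the first inequality bounds its gradient.
\end{proof}

We will use the maximum principle in two forms. The first is the familiar device from proofs of the Choquet--Deny theorem.

\begin{lemma}\label{lemSup}
Let $Q$ act by automorphisms on a connected Riemann surface. Let $g$ be a bounded harmonic function, and assume that $M=\sup|g|$ equals the supremum of $|g|$ over a cocompact subset. Then some sequence $g\circ q_n$, $q_n\in Q$, converges locally uniformly to one of the constants $\pm M$.
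\end{lemma}

\begin{proof}
Choose points $x_n$ in a fixed compact set and $q_n\in Q$ with $|g(q_nx_n)|\to M$. A subsequence of $g\circ q_n$ converges to a harmonic function whose modulus is at most $M$ and attains this value. The limit is therefore constant.
\end{proof}

On the half-plane $t\geq0$ consider the harmonic function $v(\tau)=\mathrm{Re}\sqrt{1-\ii\tau}$. It is comparable to $1+|\tau|^{1/2}$ and satisfies $\partial_tv>0$.

\begin{lemma}\label{lemStrip}
Let $u$ be harmonic and bounded above on a strip $0\leq t_1\leq t\leq t_2$, and $C^1$ up to the boundary. If $u\leq0$ for $t=t_1$ and $\partial_tu\leq0$ for $t=t_2$, then $u\leq0$.
\end{lemma}

\begin{proof}
For $\delta>0$, the function $u-\delta v$ attains its maximum at a boundary point. This point does not lie on $t=t_2$, where the $t$-derivative is negative. Hence $u\leq\delta v$, and we let $\delta\to0$.
\end{proof}

\begin{lemma}\label{lemH}
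There is a non-constant harmonic function $h$ on $\hB$ with bounded gradient such that $h-P_jh=O(1+|\tau|^{1/2})$ on each cusp, for $j=1,2$.
\end{lemma}

\begin{proof}
If $\Sigma$ is empty, this is Lemma \ref{lemExist}. Otherwise, join $p,p'\in\Sigma$ by an edge of colour $j$ if $f_j(p)=f_j(p')$. Call a component of this graph \emph{balanced} if there are weights $w_p>0$ on it such that $e_j(p)w_p=e_j(p')w_{p'}$ along every edge of colour $j$. Fix such weights on the balanced components and put $w_p=1$ on the others.

\smallskip
\emph{Construction of $h$.} For large $T$, let $\hB_T$ be obtained from $\hB$ by removing the part $t>w_pT$ from every cusp over $p$, for all $p\in\Sigma$. Lemma \ref{lemExist} gives a non-constant harmonic function $u$ with bounded gradient on the double of $\hB_T$. Let $\iota$ be the reflection of the double. The harmonic function $u-u\circ\iota$ has bounded gradient and vanishes on $\partial\hB_T$, so it is bounded by cocompactness. By Lemma \ref{lemSup} it vanishes identically. Thus $u$ restricts to a non-constant harmonic function $h_T$ on $\hB_T$ with $\partial_th_T=0$ on the boundary.

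After rescaling, translating by an element of $Q$ and adding a constant, we may assume that $\sup_{\hB_0}|dh_T|=1$, that $|dh_T|\geq1/2$ at some point of a fixed compact subset of $\hB_0$, and that $h_T$ vanishes at a fixed point. Apply the maximum principle for bounded functions on a strip, first to the gradient of $h_T$ on the doubled strip and then to $\partial_th_T$. This gives
\begin{equation}\label{eqnGrad}
|dh_T|\leq1,\qquad|\partial_th_T|\leq1-\frac{t}{w_pT}
\end{equation}
on each truncated cusp over $p$. Along a sequence $T\to\infty$, the $h_T$ therefore converge locally uniformly to a non-constant harmonic function $h$ on $\hB$ with $|dh|\leq1$. It remains to estimate $h-P_jh$. The constants below do not depend on $T$.

\smallskip
\emph{Cusps over a balanced component.} By \eqref{eqnBranch} and the choice of weights, there is a constant $C_0$ such that $g_T=h_T-P_jh_T$ is defined on the strip $t_0\leq t\leq w_pT-C_0$. Moreover, the fibres through its upper edge lie at bounded distance from $\partial\hB_T$. By \eqref{eqnBranch} and \eqref{eqnGrad}, we have $|\partial_tg_T|\leq C/T$ on the upper edge. On the lower edge $|g_T|\leq C$, because the fibres there have bounded diameter. In particular, $g_T$ is bounded on the strip. Lemma \ref{lemStrip}, applied to $\pm g_T-C-Ct/T$, gives $|g_T|\leq C+Ct/T$. Hence $h-P_jh$ is bounded on the cusp.

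\smallskip
\emph{Cusps over the other components.} Here there is a closed edge path at $p$ along which the product of the ratios $e_j(p')/e_j(p'')$, taken over its edges $p'p''$, is not $1$. By \eqref{eqnPeriph}, $c_p^m$ is then conjugate to $c_p^n$ for some $0<m<n$. It follows that $c_p^L$ has word length $O(\log(2+|L|))$ in $Q$. Since $\hB_0$ is connected and $h_T$ is $1$-Lipschitz on it, we obtain
\[
|h_T(\tau)-h_T(0)|\leq C\log(2+|\tau|)\leq C'v(\tau)
\]
on the line $t=0$ of the cusp. Lemma \ref{lemStrip}, applied to $\pm(h_T-h_T(0))-C'v$, extends the bound by $C'v$ to the truncated cusp. Thus $h=O(1+|\tau|^{1/2})$ on every cusp over this component. By \eqref{eqnBranch}, the same holds for $P_jh$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propF}]
Let $h$ be as in Lemma \ref{lemH} and put $g=h-P_jh$. The harmonic function $g$ is bounded on $\hB_0$, since $h$ is Lipschitz and the fibres through $\hB_0$ have bounded diameter. It grows sublinearly on each cusp, so by the Phragm\'en--Lindel\"of principle $\sup|g|=\sup_{\hB_0}|g|$. Lemma \ref{lemSup} shows that translates of $g$ converge to one of the constants $\pm\sup|g|$. All these translates are annihilated by $P_j$, and hence so is their limit. Therefore $g=0$. In other words, $h$ is pulled back from a harmonic function on $\hS_j$, for $j=1$ and for $j=2$.

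Consequently the closed form $\ast dh$ has no periods on $\ker\hf_{1\ast}$ or on $\ker\hf_{2\ast}$. By Lemma \ref{lemCover} it is exact, so $h=\mathrm{Re}\,F$ for a holomorphic function $F$. The holomorphic function $F-P_jF$ has vanishing real part, so it is constant. It is annihilated by $P_j$, so it is zero.
\end{proof}

For every $q\in Q$, the function $F\circ q$ is also constant on the classes of $\sim$.

\begin{lemma}\label{lemCrit}
The set $Z_0$ of common critical points of the functions $F\circ q$, $q\in Q$, consists of finitely many $Q$-orbits.
\end{lemma}

\begin{proof}
The set $Z_0$ is closed, discrete and $Q$-invariant, so it meets every cocompact set in finitely many orbits. On a cusp, $dF/d\tau$ is a non-zero bounded holomorphic function. Its zeros satisfy the Blaschke condition $\sum\mathrm{Im}\,\tau/(1+|\tau|^2)<\infty$. Each row $\tau+\ZZ$ with $\mathrm{Im}\,\tau\geq1$ contributes at least a fixed positive amount to this sum. Hence $Z_0$ contains only finitely many such rows.
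\end{proof}

\section{Finiteness of the equivalence classes}\label{secFinite}

Let $Z\subset\hB$ be the union of the classes which contain a critical point of $F$. This set is countable and contains the critical points of both maps $\hf_j$. In this section we prove

\begin{proposition}\label{propFinite}
The classes $[x]$ with $x\notin Z$ are finite and all have the same cardinality.
\end{proposition}

We will show that such a class is permuted transitively by local monodromies, and that these have bounded order and bounded displacement. The following permutation version of Dietzmann's lemma \cite[14.5.7]{Rob-96} then applies. Similar statements are known in the theory of locally compact groups and of vertex-transitive graphs, from work of U\v{s}akov and Trofimov.

\begin{lemma}\label{lemDietz}
Let $\Omega$ be a connected locally finite graph with coloured edges and let $e,k\geq1$. Let $\mathcal T$ be the set of colour-preserving automorphisms $\alpha$ of $\Omega$ with $\alpha^e=1$ which move every vertex by at most $k$. Then the group generated by $\mathcal T$ has finite orbits.
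\end{lemma}

\begin{proof}
The set $\mathcal T$ is closed under inversion and conjugation. Fix a vertex $o$ and let $O$ be the ball of radius $ek$ around it. The elements of $\mathcal T$ have a finite number $N$ of distinct restrictions to $O$. In a product $\alpha_1\cdots\alpha_n$ of $n>(e-1)N$ elements of $\mathcal T$, there are $e$ factors which agree on $O$. Using $\alpha\alpha'=(\alpha\alpha'\alpha^{-1})\alpha$, we move these factors to the right end. This leaves them unchanged and replaces the others by conjugates. The product of the $e$ factors fixes $o$, since it acts on $o$ as the $e$-th power of any one of them. So $\alpha_1\cdots\alpha_n(o)$ is also the image of $o$ under a shorter product. Hence the orbit of $o$ lies in the ball of radius $(e-1)Nk$.
\end{proof}

For $z\in\hB$, let $I_z$ be the group of germs of biholomorphisms which fix $z$ and whose graph is contained in some $R_l$.

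\begin{lemma}\label{lemInertia}
There are $e,k\geq1$ such that, for all $z\in\hB$, every $\theta\in I_z$ satisfies $\theta^e=1$ and has its graph in $R_k$.
\end{lemma}

\begin{proof}
Every $\theta\in I_z$ preserves all the functions $F\circ q$. In a coordinate $\zeta$ at $z$ with $F=F(z)+\zeta^n$, it is multiplication by an $n$-th root of unity. So $I_z$ is finite, and it is trivial unless $z\in Z_0$. Since $I_{qz}=qI_zq^{-1}$ and the $R_l$ are $Q$-invariant, the assertion follows from Lemma \ref{lemCrit}.
\end{proof}

Classes can be transported along paths. Let $\gamma:[0,1]\to\hB\setminus Z$ be a path and let $y\in[\gamma(0)]$. Choose an edge path from $\gamma(0)$ to $y$, and successively project and lift $\gamma$ under the corresponding maps $\hf_j$. This produces a path $\gamma_y$ starting at $y$ which is pointwise equivalent to $\gamma$. It satisfies $F\circ\gamma_y=F\circ\gamma$. As $F$ is a local homeomorphism at all points of $\hB\setminus Z$, the path $\gamma_y$ does not depend on the chosen edge path. Hence $y\mapsto\gamma_y(1)$ is an isomorphism of coloured graphs $[\gamma(0)]\to[\gamma(1)]$. In the same way we can transport along paths in $\hS_j\setminus\hf_j(Z)$, a point of which determines the class containing its fibre. The complement of a countable subset of a connected surface is path connected, so all classes outside $Z$ are isomorphic.

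From now on $e$ and $k$ are as in Lemma \ref{lemInertia}. For a class $\Omega\subset\hB\setminus Z$, we write $\mathcal T(\Omega)$ for the set defined in Lemma \ref{lemDietz}.

\begin{lemma}\label{lemMeridian}
Let $s\in\hS_j$, and let $\gamma$ be a radius of a small coordinate disc around $s$ which runs from a point $s_0$ to $s$ and avoids $\hf_j(Z)$, except possibly at $s$. Let $\Omega$ be the class containing the fibre over $s_0$. Then the local monodromy of $\hf_j$ around $s$, acting on this fibre, is the restriction of an element of $\mathcal T(\Omega)$.
\end{lemma}

\begin{proof}
The analytic curve $Y_l=\{(\hf_j(x),y)\mid(x,y)\in R_l\}$ is proper and finite over $\hS_j$. Its fibre over $s_0$ is a finite subset $\Omega_l\subset\Omega$, and these subsets exhaust $\Omega$. Transport $\Omega$ along $\gamma$ to a point near $s$, once around a circle centred at $s$ which avoids $\hf_j(Z)$, and back along $\gamma$. The resulting automorphism of $\Omega$ preserves each $\Omega_l$. For fixed $l$ and all sufficiently small circles, it acts on $\Omega_l$ as the local monodromy of $Y_l$ at $s$. Letting the radius tend to zero, we obtain an automorphism $\alpha$ of $\Omega$ which extends the local monodromy of $\hf_j$.

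Let $y\in\Omega_l$. It determines a branch of $Y_l$ over $s$, which we parametrise as $u\mapsto(u^a,\beta(u))$ with $\beta$ a non-constant holomorphic germ. On this branch $\alpha$ acts by $u\mapsto\omega u$, where $\omega=e^{2\pi\ii/a}$. The points $\beta(u)$ and $\beta(\omega u)$ are equivalent and at distance at most $2l+1$, so $F\circ\beta(\omega u)=F\circ\beta(u)$. Put $z=\beta(0)$ and use a coordinate $\zeta$ at $z$ with $F=F(z)+\zeta^n$. Then $\beta(\omega u)=\theta(\beta(u))$, where $\theta$ is multiplication by an $n$-th root of unity. Since $\beta$ is open, the graph of $\theta$ lies in $R_{2l+1}$, and thus $\theta\in I_z$.

By Lemma \ref{lemInertia}, $(\beta(u),\beta(\omega u))\in R_k$ and $\beta(\omega^eu)=\beta(u)$ for small $u$. Transport back to $s_0$ is an isomorphism of graphs. Therefore $\alpha(y)$ is at distance at most $k$ from $y$, and $\alpha^e(y)=y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propFinite}]
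On each class $\Omega\subset\hB\setminus Z$, write $x\approx y$ if $x$ and $y$ lie in the same orbit of the group generated by $\mathcal T(\Omega)$. This relation is preserved by all isomorphisms of coloured graphs, and in particular by transport. By Lemma \ref{lemDietz} its classes are finite. It therefore suffices to prove that $x\sim_jy$ implies $x\approx y$.

Let $V\subset\hS_j$ be the discrete set of critical values of $\hf_j$ and let $\Phi$ be the fibre over a point outside $\hf_j(Z)$. The group $\pi_1(\hS_j\setminus V)$ acts transitively on $\Phi$. Each of its elements is represented by a loop avoiding $\hf_j(Z)$, so it also acts on the set of blocks $\Phi/{\approx}$. Every $s\in V$ admits a radius as in Lemma \ref{lemMeridian}, because $Z$ is countable. Hence the meridians around the points of $V$ fix every block, and the action on $\Phi/{\approx}$ factors through $\pi_1\hS_j$.

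The stabiliser of a point of $\Phi$ is $\pi_1(\hB\setminus\hf_j^{-1}(V))$. By Lemma \ref{lemCover} it maps onto $\pi_1\hS_j$. So the transitive action of $\pi_1\hS_j$ on $\Phi/{\approx}$ has a fixed point, and there is only one block.
\end{proof}

\section{Constructing the orbifold curve}\label{secOrb}

\begin{proof}[Proof of Theorem \ref{thmMain}]
If the image of $(f_1,f_2):X\to S_1\times S_2$ is two-dimensional, then over a Zariski open subset this map is a fibre bundle whose fibres have finitely many components. In that case $G$ has finite index. Otherwise, by Stein factorisation, both $f_j$ factor through a morphism from $X$ to a curve $B$ with connected general fibre. Such a morphism is surjective on fundamental groups. We may therefore replace $X$ by $B$. Then $G=\pi_1S_1\times_Q\pi_1S_2$ with $Q$ infinite, and we are in the situation of Section \ref{secCover}.

Let $n$ be the cardinality in Proposition \ref{propFinite}. Then the analytic curve $R_n$ has degree $n$ over $\hB$, and its fibre over $x\notin Z$ is $[x]$. It defines a $Q$-equivariant holomorphic map $\sigma:\hB\to\mathrm{Sym}^n\hB$. This map is proper, since $x$ belongs to $\sigma(x)$. Its image is therefore an irreducible analytic curve. Let $\hC$ be the normalisation of the image, and let $\pi:\hB\to\hC$ be the induced proper equivariant surjection. Its general fibres are the classes of $\sim$. By continuity it is constant on all fibres of $\hf_j$, so
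\[
\pi=\widehat g_1\circ\hf_1=\widehat g_2\circ\hf_2
\]
for equivariant holomorphic maps $\widehat g_j:\hS_j\to\hC$.

By Lemma \ref{lemCover}, $\pi$ is trivial on fundamental groups. On the other hand, a proper non-constant holomorphic map of connected Riemann surfaces has finite index image on fundamental groups. Hence $\pi_1\hC$ is finite. Since $\pi$ is proper, $\hC$ is non-compact. It follows that $\hC$ is $\CC$ or the unit disc.

The action of $Q$ on $\hC$ is proper, again because $\pi$ is proper. So its kernel $Q_0$ is finite, and $\Lambda=Q/Q_0$ is an infinite discrete group of automorphisms of $\hC$. The general fibres of $\overline B\setminus\Sigma\to\hC/\Lambda$ are the general classes of the equivalence relation on $\overline B$ generated by the fibres of $f_1$ and $f_2$. The construction with symmetric powers, applied to $\overline B$, thus exhibits $\hC/\Lambda$ as the complement of a finite set in a closed Riemann surface. So $C=\hC/\Lambda$ is an orbifold curve.

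The maps $\widehat g_j$ define holomorphic maps $g_j:S_j\to C$ with $g_1\circ f_1=g_2\circ f_2$. They induce the epimorphisms $\pi_1S_j\to Q\to\Lambda$. Finally, $G=\pi_1S_1\times_Q\pi_1S_2$ has index $|Q_0|$ in $\pi_1S_1\times_\Lambda\pi_1S_2$.
\end{proof}

\begin{remark}\label{remCover}
By Selberg's lemma, $\Lambda$ has a torsion-free subgroup $\Lambda'$ of finite index. Then $C'=\hC/\Lambda'$ is a curve with infinite fundamental group, and it is compact if the $S_j$ are. Let $S_j'\to S_j$ be the finite cover corresponding to the preimage of $\Lambda'$. The maps $g_j$ lift to morphisms $S_j'\to C'$ which are surjective on fundamental groups, and $G$ is commensurable with $\pi_1S_1'\times_{\pi_1C'}\pi_1S_2'$.
\end{remark}

\section{Classification for two factors}\label{secClass}

To realise a given fibre product we put the branching in general position.

\begin{lemma}\label{lemRealise}
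Let $g_j:S_j\to C$, $j=1,2$, be holomorphic branched covers of closed Riemann surfaces which are surjective on fundamental groups and have disjoint sets of critical values. Then $B=S_1\times_CS_2$ is a smooth connected curve, and the image of $\pi_1B$ in $\pi_1S_1\times\pi_1S_2$ is $\pi_1S_1\times_{\pi_1C}\pi_1S_2$.
\end{lemma}

\begin{proof}
At every point of $B$ one of the two maps is unramified, so $B$ is smooth. Let $V_j$ be the set of critical values of $g_j$ and put $\Pi_j=\pi_1(C\setminus V_j)$. The kernel $N_j$ of $\Pi_j\to\pi_1C$ is normally generated by the meridians of $V_j$. Since $V_1\cap V_2=\emptyset$, the image of $\pi_1(C\setminus(V_1\cup V_2))$ in $\Pi_1\times\Pi_2$ contains $N_1\times N_2$. Hence it equals $\Pi_1\times_{\pi_1C}\Pi_2$.

Let $U_j=\pi_1(S_j\setminus g_j^{-1}(V_j))\leq\Pi_j$. By assumption $U_jN_j=\Pi_j$, so $N_j$ acts transitively on the fibre of $g_j$. Therefore the monodromy is transitive on the product of the two fibres, and $B$ is connected. The stabiliser of the base point maps onto $U_1\times_{\pi_1C}U_2$, which in turn maps onto $\pi_1S_1\times_{\pi_1C}\pi_1S_2$. This stabiliser is the fundamental group of a Zariski open subset of $B$, which surjects onto $\pi_1B$.
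\end{proof}

\begin{proof}[Proof of Theorem \ref{thmClass}]
Assume (1). Since surface groups are torsion-free, both projections of $G$ are infinite, so both components of the holomorphic map are non-constant. After lifting them to finite covers, we can apply Theorem \ref{thmMain} and Remark \ref{remCover}. This proves (2), because a non-constant holomorphic map of closed Riemann surfaces is an isomorphism or has degree at least two.

Assume (2). By a theorem of Edmonds \cite{Edm-79}, a map of non-zero degree from a closed orientable surface to a closed orientable surface of positive genus is homotopic to a branched covering if it is injective on fundamental groups, or if the absolute value of its degree exceeds the index of the image of the fundamental group. So $\nu_j$ is induced by a branched covering $g_j:S_j'\to C$, which may be a homeomorphism. After composing $g_2$ with a homeomorphism of $C$ isotopic to the identity, the sets of critical values are disjoint. Choose a complex structure on $C$ and pull it back to $S_1'$ and $S_2'$. Lemma \ref{lemRealise} then gives (1), with a smooth curve as the K\"ahler manifold.
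\end{proof}

\section{More than two factors}\label{secMany}

We use the following result of Bridson, Howie, Miller and Short \cite[Theorem A and Proposition 3.2]{BriHowMilSho-13}. If a subgroup $G$ of a direct product $D$ of finitely presented groups projects onto a finite index subgroup of every pair of factors, then $G$ is finitely presented and contains a term of the lower central series of a finite index subgroup of $D$.

\begin{proof}[Proof of Theorem \ref{thmLef}]
Clearly (1) implies (2). If (3) fails for $D_0$, then there is an epimorphism $D_0\to\ZZ$ which vanishes on $G\cap D_0$, and the closure of $G$ has infinite index. So (2) implies (3).

Assume (3), and suppose that the projection of $G$ to the factors $i$ and $j$ has infinite index. By Theorem \ref{thmMain} and Remark \ref{remCover}, a finite index subgroup of this projection lies in a fibre product $\pi_1S_i'\times_{\pi_1C'}\pi_1S_j'$ of epimorphisms $\nu_i,\nu_j$. The infinite group $\pi_1C'$ admits an epimorphism $\chi$ onto $\ZZ$. Then $\chi\circ\nu_i-\chi\circ\nu_j$ defines a non-trivial homomorphism from a finite index subgroup $D_0\leq D$ to $\ZZ$. It vanishes on a finite index subgroup of $G\cap D_0$, and hence on $G\cap D_0$. This contradicts (3).

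Thus all projections to pairs of factors have finite index, and $G$ contains $\gamma_c(D_1)$ for some $c$ and some finite index subgroup $D_1\leq D$. A subgroup of a finitely generated nilpotent group has finite index if it surjects onto the rational abelianisation. Applying (3) to $D_1$ therefore gives (1).

Finally, if $G$ surjects onto every finite quotient of $D$, then it satisfies (2). So it has finite index, and it equals $D$ because it surjects onto the quotient by its normal core.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corMon}]
After passing to a finite cover of the base, all families carry a level $3$ structure. They are then classified by non-constant morphisms to the modular curve $Y(3)$, whose fundamental group is the principal congruence subgroup of level $3$. These morphisms induce the monodromy representations. The assertions follow from Theorem \ref{thmLef}, Theorem \ref{thmMain} and Remark \ref{remCover}.
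\end{proof}

We conclude with the classification for hypersurfaces. Its third case consists of the K\"ahler groups of \cite{Llo-19} and is due to Llosa Isenrich \cite{Llo-24}; the new case is the second.

\begin{corollary}\label{corHyp}
Let $V\subset S_1\times\cdots\times S_r$ be an irreducible hypersurface in a product of closed Riemann surfaces of genus at least two. Let $G$ be the image of the fundamental group of a resolution of $V$, and assume that $G$ has infinite index. Then, after reordering the factors, $G$ is commensurable with $G'\times\pi_1S_{s+1}\times\cdots\times\pi_1S_r$, where one of the following holds for suitable finite covers $S_j'\to S_j$:
\begin{enumerate}
\item $s=1$ and $G'$ is trivial;
\item $s=2$ and $G'$ is the fibre product of the epimorphisms induced by holomorphic maps from $S_1'$ and $S_2'$ to a closed Riemann surface of positive genus;
\item $s\geq3$ and $G'$ is the kernel of the homomorphism induced by a sum $S_1'\times\cdots\times S_s'\to E$ of branched covers of an elliptic curve $E$.
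\end{enumerate}
\end{corollary}

\begin{proof}
If the projection of $V$ which forgets the $j$-th coordinate is not surjective, then $V$ is the product of $S_j$ with a hypersurface in the other factors. Splitting off all such factors, we may assume that $r=s$ and that $V$ surjects onto every product of $s-1$ factors. For $s=1$, $V$ is a point. For $s=2$ we apply Theorem \ref{thmMain} and Remark \ref{remCover}.

Let $s\geq3$ and put $\Gamma_i=\pi_1S_i$. The projection of $G$ to any $s-1$ factors has finite index. So the subgroup $\Gamma_i^0\leq\Gamma_i$ of elements which lie in the projection of $G\cap(\Gamma_i\times\Gamma_j)$ for every $j\neq i$ has finite index. Taking commutators for two different values of $j$ shows that $[\Gamma_i^0,\Gamma_i^0]\leq G$. Hence $G$ meets $\prod_i\Gamma_i^0$ in a normal subgroup with abelian quotient. Pass to finite index subgroups of the $\Gamma_i^0$ which map into a torsion-free subgroup of this quotient, and then replace them by the projections of the intersection with $G$. We obtain finite covers $S_i'$ such that $G'=G\cap\prod_i\pi_1S_i'$ is subdirect, meets each factor non-trivially, and is the kernel of an epimorphism onto a non-trivial free abelian group. It is the image of the fundamental group of a compact K\"ahler manifold under a holomorphic map which surjects onto every product of $s-1$ factors. These are the hypotheses of \cite[Theorem 3.1]{Llo-24}, whose conclusion is (3).
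\end{proof}

\begin{remark}
For $r\geq3$ and subvarieties of codimension at least two, we do not obtain a complete answer to Delzant and Gromov's question. Theorem \ref{thmMain} shows that either two of the coordinates map to a common orbifold curve with infinite fundamental group, after lifting to finite covers, or the image is finitely presented and contains a term of the lower central series of a finite index subgroup of the product. It does not determine which subgroups occur within these two cases.
\end{remark}

\end{document}
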